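\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Pic{{\rm Pic}}
\def\cl{{\rm cl}}
\def\Hom{{\rm Hom}}

\title{Profinite spaces of orderings and the local-global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spaces of orderings for which Marshall's pp conjecture is true. We show that the local-global principle for positive primitive formulas holds in a space of orderings if and only if the space is an inverse limit of finite spaces. We then decide the conjecture for all finitely generated real fields. It holds for number fields and fails in transcendence degree at least two. For the function field of a curve it holds exactly when the first cohomology modulo $2$ of the real locus is generated by divisors. For an elliptic curve over $\Q$ this means that every real component contains a rational point.
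\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the range of validity of the local-global principle in the reduced theory of quadratic forms. That theory takes place in Marshall's \emph{spaces of orderings} $(X,G)$, whose definition is recalled in Appendix~\ref{app}. The basic example is the set $X_K$ of orderings of a real field $K$, together with the group of sign functions of the elements of $K^\times$.

Isometry, isotropy and representation by a form are all expressed by \emph{positive primitive} (pp) formulas
\begin{equation}\label{pp}
P(a):\qquad \exists\, t_1,\dots,t_m\quad \bigwedge_{j=1}^l\ p_j(t,a)\in D\bigl(1,q_j(t,a)\bigr).
\end{equation}
Here $a=(a_1,\dots,a_n)\in G^n$, the $p_j$ and $q_j$ are products of some of the symbols $-1,t_i,a_i$, and $D$ denotes the value set of a binary form. We say that $X$ \emph{satisfies the local-global principle} if every formula \eqref{pp} which holds in all finite subspaces of $X$ holds in $X$. Question~1 of \cite{M4}, known as the pp conjecture, asks whether this is always so.

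The answer depends on the space. It is positive for $\Q(t)$, by a theorem of Dickmann, Marshall and Miraglia \cite{DMM}. G\l adki and Marshall showed that it is negative for real conics over $\Q$ without rational points \cite{GM1}, and for $\R(t_1,t_2)$ \cite{GM2}. This leaves the problem of describing the spaces, and the fields, for which the principle holds.

A sufficient condition is that $X$ be \emph{profinite}, that is, an inverse limit of finite spaces of orderings in the sense of \cite{M2} (cf.\ \cite{AT,GJ}). G\l adki and Jacob \cite{GJ} proved that $X_{\Q(t)}$ is profinite by an explicit construction. Our first result is that the condition is also necessary. To our knowledge this converse was open.

\medskip
\noindent\textbf{Theorem.} {\em A space of orderings $(X,G)$ satisfies the local-global principle if and only if it is profinite. In that case any $n$ elements of $G$ come from a finite retract of $X$, whose cardinality is bounded in terms of $n$ alone.}
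\medskip

The proof has two steps.
\begin{enumerate}
\item In Section~\ref{sec:min} we show that every finite space with $n$ marked elements retracts onto a member of a finite list which depends only on $n$.
\item In Section~\ref{sec:ret} we use this list to find one finite subspace of $X$ into which all the others can be mapped. The existence of such a map is itself a pp formula, so the principle produces a map defined on the whole of $X$.
\end{enumerate}
The first step is close to the bounds of Astier and Tressl \cite{AT} and of Marshall \cite{M5} for the size of the subspaces on which a pp formula has to be tested. We phrase it with the notion of core, borrowed from graph theory \cite{HN}. The translation between homomorphisms and pp formulas in the second step goes back to \cite{CM}.

We then turn to fields. Let $k$ be a subfield of $\R$ which has only one ordering, for instance $\Q$ or $\R$. Let $K$ be a real field which is finitely generated over $k$, and let $V$ be a smooth projective model of $K$ over $k$. We do not assume $V$ geometrically connected, so that the choice $k=\Q$ covers every finitely generated real field. The first Stiefel--Whitney class gives a homomorphism
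\begin{equation}\label{cl}
\cl:\Pic(V)\to H^1(V(\R),\F_2).
\end{equation}

\medskip
\noindent\textbf{Theorem.} {\em The space $X_K$ satisfies the local-global principle if and only if either $\dim V=0$, or $\dim V=1$ and the map \eqref{cl} is surjective.}
\medskip

The three results on fields quoted above are special cases. Section~\ref{sec:obs} proves the negative part, by a parity argument which extends the one used for conics in \cite{GM1}. Section~\ref{sec:ff} constructs the retractions in the remaining cases, and makes the criterion explicit for elliptic curves and for rational function fields over number fields. Appendix~\ref{app} states the definitions and the classical theorems on orderings that we use.

\section{Minimal marked spaces}\label{sec:min}

In this section we prove a finiteness theorem for finite spaces of orderings with a fixed number of distinguished elements. We write $G_X$ for the group of a space $X$, and we view $X$ as a subset of $\widehat G_X=\Hom(G_X,\{\pm1\})$.

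\begin{defn}
$(i)$ An \emph{$n$-marked space} is a space of orderings $X$ together with elements $a_1,\dots,a_n$ of $G_X$. A morphism of $n$-marked spaces is \emph{marked} if it pulls back the $i$-th distinguished element to the $i$-th distinguished element, for each $i$.

$(ii)$ A finite marked space is \emph{minimal} if all its marked endomorphisms are bijective.
\end{defn}

Subspaces of a marked space are marked by restriction. The same convention applies to the retracts in the next lemma, which need not be subspaces.

\begin{lem}\label{retract}
$(i)$ Let $r$ be an idempotent endomorphism of a space of orderings $X$, and let $Y=r(X)$. Then $(Y,G_X|_Y)$ is a space of orderings, and both $r:X\to Y$ and the inclusion $Y\to X$ are morphisms.

$(ii)$ For every finite marked space $Z$ there are a minimal marked space $Y$ and marked morphisms $Z\to Y$ and $Y\to Z$. We call such a $Y$ a \emph{core} of $Z$.
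\end{lem}

\begin{proof}
$(i)$ Put $H=G_X|_Y$. The restriction $G_X\to H$ has the section $h\mapsto h\circ r$, and both maps preserve $-1$ and the relation $c\in D(a,b)$. Axiom AX1 is clear. To check AX3, lift the data to $G_X$ by the section, apply AX3 there, and restrict.

Let $\chi$ be a character of $H$ which satisfies the hypothesis of AX2. Then $a\mapsto\chi(a|_Y)$ satisfies the same hypothesis for $X$, so it is a point $x\in X$. For $a\in G_X$ one has
\[
\chi(a|_Y)=\chi\bigl((a\circ r)|_Y\bigr)=a(r(x)).
\]
Hence $\chi$ is the point $r(x)$ of $Y$.

$(ii)$ Choose a marked endomorphism $r$ of $Z$ whose image has the least cardinality. Some power of $r$ is idempotent, so we may assume that $r$ is. Let $Y=r(Z)$. If $g$ is a marked endomorphism of $Y$, then $g\circ r$ is a marked endomorphism of $Z$ with image $g(Y)$. Thus $g(Y)=Y$ and $g$ is bijective.
\end{proof}

We now use the decomposition of a finite space into components (Theorem~\ref{structure}).

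\begin{lem}\label{visible}
Let $(Y;a_1,\dots,a_n)$ be a minimal marked space.

$(i)$ The components of $Y$ are minimal, and they are pairwise non-isomorphic as marked spaces.

$(ii)$ Let $C$ be a component and let $\tau\in\widehat G_C$ satisfy $\tau\ne1$ and $\tau C=C$. Then $\tau(a_i)=-1$ for some $i$.
\end{lem}

\begin{proof}
$(i)$ The group $G_Y$ is the product of the groups of the components. Hence a map from $Y$ to a space of orderings is a morphism as soon as its restriction to each component is one. In particular, a marked morphism from one component into $Y$ extends to a marked endomorphism of $Y$, equal to the identity on the other components. This extension is bijective, which gives both assertions.

$(ii)$ Choose $h\in G_C$ with $\tau(h)=-1$. Define $f:C\to C$ by $f(x)=x$ if $h(x)=1$, and $f(x)=\tau x$ otherwise. For $a\in G_C$ one has
\[
a\circ f=\begin{cases}a&\text{if }\tau(a)=1,\\ ah&\text{if }\tau(a)=-1.\end{cases}
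\]
Thus $f$ is an endomorphism. Its image is the proper subset $\{h=1\}$. Since $C$ is minimal, $f$ is not marked.
\end{proof}

\begin{prop}\label{finite}
For each $n$ there are only finitely many minimal $n$-marked spaces, up to marked isomorphism.
\end{prop}

\begin{proof}
There are only finitely many $n$-marked spaces of a given finite cardinality. By Lemma~\ref{visible}$(i)$, it is therefore enough to bound in terms of $n$ the cardinality of a component $C$ of a minimal $n$-marked space. We use induction on $n$.

Suppose that $|C|>1$. By Theorem~\ref{structure} there is $\tau\neq1$ with $\tau C=C$. By Lemma~\ref{visible}$(ii)$ we have $n\geq1$, and we may assume that $\tau(a_n)=-1$. Replacing $a_i$ by $a_ia_n$, for some $i<n$, does not change the set of marked endomorphisms. So we may also assume that $\tau(a_i)=1$ for all $i<n$.

Let $C_0$ be the subspace $\{a_n=1\}$ of $C$, marked by $a_1,\dots,a_{n-1}$. Then $C=C_0\sqcup\tau C_0$. The elements of $\ker\tau\subset G_C$ are $\tau$-invariant functions, and restriction is an isomorphism $\ker\tau\to G_{C_0}$.

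Let $g$ be a marked endomorphism of $C_0$. Extend it to $\tilde g:C\to C$ by $\tilde g(\tau x)=\tau g(x)$ for $x\in C_0$. If $a\in\ker\tau$, the function $a\circ\tilde g$ is $\tau$-invariant and its restriction to $C_0$ lies in $G_{C_0}$. It therefore belongs to $\ker\tau$. Moreover $a_i\circ\tilde g=a_i$ for all $i\le n$. Since $\ker\tau$ and $a_n$ generate $G_C$, the map $\tilde g$ is a marked endomorphism of $C$. Hence $\tilde g$ is bijective, and so is $g$.

This shows that $C_0$ is a minimal $(n-1)$-marked space. By induction $|C|=2|C_0|$ is bounded.
\end{proof}

We denote by $B(n)$ the largest cardinality of a minimal $n$-marked space.

\section{The local-global principle and finite retracts}\label{sec:ret}

This section contains the proof of the first theorem of the introduction. We start by expressing the existence of a morphism to a finite space as a formula.

\begin{lem}\label{diagram}
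Let $(Y;b_1,\dots,b_n)$ be a finite marked space. There is a pp formula $P_Y$ such that, for every marked space $(Z;a_1,\dots,a_n)$, the formula $P_Y(a)$ holds in $Z$ if and only if there is a marked morphism $Z\to Y$.
\end{lem}

\begin{proof}
Take one variable $t_h$ for each $h\in G_Y$, and impose the finitely many conditions
\begin{equation}\label{diag}
t_{hh'}=t_ht_{h'},\qquad t_{-1}=-1,\qquad t_{b_i}=a_i,\qquad
t_h\in D(1,t_{h'})\ \text{ whenever } h\in D(1,h').
\end{equation}
An equality $p=q$ is equivalent to $pq\in D(1,1)$, so this gives a formula of type \eqref{pp}. A marked morphism $f:Z\to Y$ provides the solution $t_h=h\circ f$.

Conversely, let $(t_h)$ be a solution in $G_Z$ and let $z\in Z$. Then $f(z):h\mapsto t_h(z)$ is a character of $G_Y$ which sends $-1$ to $-1$. Suppose that $h,h'$ lie in its kernel and that $c\in D(h,h')$. Then $ch\in D(1,hh')$, so $t_{ch}(z)=1$ by \eqref{diag}, and $c$ lies in the kernel. By AX2, $f(z)\in Y$. Since $h\circ f=t_h$, the map $f$ is a marked morphism.
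\end{proof}

\begin{thm}\label{main}
For a space of orderings $(X,G)$ the following conditions are equivalent.

$(i)$ $X$ satisfies the local-global principle.

$(ii)$ For every $n$ and every $n$-marking, $X$ has a marked endomorphism with finite image.

$(iii)$ For every $n$ and every $n$-marking of $X$, there are a minimal marked space $Y$ and marked morphisms $\pi:X\to Y$ and $\iota:Y\to X$ with $\pi\circ\iota={\rm id}_Y$. In particular $|Y|\le B(n)$.

$(iv)$ $X$ is the inverse limit of a directed system of finite spaces of orderings with surjective transition maps.

$(v)$ $X$ is profinite.
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$. Fix a marking $a\in G^n$, and choose a core for each finite subspace of $X$. By Proposition~\ref{finite}, there are finite subspaces $Z_1,\dots,Z_m$ such that each of these cores is isomorphic to the core of some $Z_j$. Let $Y$ be a finite subspace containing $Z_1\cup\dots\cup Z_m$. For every finite subspace $Z$ of $X$ we obtain, for a suitable $j$, a chain of marked morphisms
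\[
Z\longrightarrow {\rm core}(Z)\simeq{\rm core}(Z_j)\longrightarrow Z_j\longrightarrow Y.
\]
So the formula $P_Y(a)$ of Lemma~\ref{diagram} holds in every finite subspace. By $(i)$ it holds in $X$. This gives a marked morphism $X\to Y\subset X$.

$(ii)\Rightarrow(i)$. Suppose that $P(a)$ holds in all finite subspaces. Mark $X$ by $a$, and let $r$ be a marked endomorphism with finite image. Choose a finite subspace $Z\supset r(X)$ and a solution $(t_i)$ of $P(a)$ in $G_Z$. Then $(t_i\circ r)$ is a solution in $G$.

$(ii)\Rightarrow(iii)$. Let $r$ be a marked endomorphism with finite image, $Z\supset r(X)$ a finite subspace, and $Y$ a core of $Z$. We get marked morphisms $\pi_0:X\to Z\to Y$ and $\iota:Y\to Z\to X$. Since $Y$ is minimal, $\pi_0\iota$ is a permutation of $Y$, say of order $e$. Take $\pi=(\pi_0\iota)^{e-1}\pi_0$.

$(iii)\Rightarrow(iv)$. Consider the finite subgroups $H=\{h\circ\pi\mid h\in G_Y\}$ of $G$ given by $(iii)$. Each finite subset of $G$ lies in one of them, so they form a directed family with union $G$. Since $\pi$ is onto, the pair $(X|_H,H)$ is isomorphic to $Y$, hence is a finite space of orderings. For $H\subset H'$, the restriction $X|_{H'}\to X|_H$ is a surjective morphism.

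A point of the inverse limit is a character $\chi$ of $G$ which agrees on each $H$ with some point of $X$. The hypothesis of AX2 involves only finitely many elements at a time, so $\chi$ satisfies it. Thus the inverse limit is $X$.

$(iv)\Rightarrow(v)$ is clear.

$(v)\Rightarrow(ii)$. Let $X=\varprojlim X_i$ with $X_i$ finite. A marking of $X$ comes from some $X_{i_0}$, and it induces a marking of $X_i$ for $i\geq i_0$. By Proposition~\ref{finite}, one and the same minimal space $Y$ is a core of $X_i$ for a cofinal set of indices. The sets of marked morphisms $Y\to X_i$, for $i\geq i_0$, are then finite and non-empty. They form an inverse system, whose limit is therefore non-empty. This gives a marked morphism $Y\to X$. We compose it with $X\to X_i\to Y$, for an index $i$ in the cofinal set.
\end{proof}

\begin{cor}\label{sub}
If $X$ is profinite and $c_1,\dots,c_l\in G_X$, the subspace $\{c_1=\dots=c_l=1\}$ is profinite whenever it is non-empty.
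\end{cor}

\begin{proof}
Lift a marking of the subspace to $X$ and add the $c_j$ to it. A marked endomorphism of $X$ then maps the subspace into itself. Thus condition $(ii)$ of Theorem~\ref{main} passes to the subspace.
\end{proof}

\section{Cycles orthogonal to all divisors}\label{sec:obs}

In this section we show that $X_K$ is not profinite when the real locus contains a closed curve which meets every divisor an even number of times. We first describe a plane configuration which detects such a curve (\S\ref{lines}), and then transport it to the variety (\S\ref{parity}).

\subsection{Four lines and an annulus}\label{lines}

Choose eight rational points on the unit circle and label them, in cyclic order, by
\[
2,\ 1,\ 0,\ 2,\ 1,\ 3,\ 0,\ 3 .
\]
Let $\ell_j=0$ be an equation, with rational coefficients, of the line through the two points labeled $j$. For a small rational number $\epsilon\in(0,1)$, the four lines meet the annulus
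\[
N=\{(u,v)\in\R^2\mid\ |u^2+v^2-1|\le\epsilon\}
\]
in eight disjoint segments. Each segment joins the two boundary circles, and together they divide $N$ into eight sectors. We normalize the $\ell_j$ to be positive on the sector between the last point and the first. The set of indices $j$ with $\ell_j<0$ takes, on the successive sectors, the eight distinct values
\[
\begin{array}{llll}
s_0=\emptyset, & s_1=\{2\}, & s_2=\{1,2\}, & s_3=\{0,1,2\},\\[2pt]
s_4=\{0,1\}, & s_5=\{0\}, & s_6=\{0,3\}, & s_7=\{3\}.
\end{array}
\]
Let $Q_j$ be the set of values on the four sectors adjacent to the line $\ell_j=0$:
\[
\begin{array}{ll}
Q_0=\{s_2,s_3,s_6,s_7\},& Q_1=\{s_1,s_2,s_4,s_5\},\\[2pt]
Q_2=\{s_0,s_1,s_3,s_4\},& Q_3=\{s_0,s_5,s_6,s_7\}.
\end{array}
\]
The labels were chosen so that
\begin{equation}\label{key}
Q_0\cap Q_1=\{s_2\},\qquad s_2\notin Q_2\cup Q_3 .
\end{equation}
For subsets $s,s'$ of $\{0,1,2,3\}$, define $\kappa(s,s')\in\F_2$ by
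\begin{equation}\label{kappa}
\kappa(s,s')=1\iff \{s,s'\}\ \text{is one of}\ \{s_2,s_3\},\ \{s_2,s_6\},\ \{s_2,s_7\}.
\end{equation}

Now let $K$ be a field and $u,v\in K$. Assume that the four elements $f_j=\ell_j(u,v)$ are non-zero, and that the set
\begin{equation}\label{X0}
X_0=\{x\in X_K\mid -\epsilon<u^2+v^2-1<\epsilon\ \text{ for the ordering } x\}
\end{equation}
is non-empty. It is a subspace of $X_K$, which we mark by the signs of $f_0,\dots,f_3$. For a point $y$ of a space marked by elements $a_0,\dots,a_3$, we put $s(y)=\{j\mid a_j(y)=-1\}$. Marked morphisms preserve $s$.

\begin{lem}\label{fans}
Let $x_1,\dots,x_4\in X_0$ satisfy $x_1x_2x_3x_4=1$. If the four sets $s(x_i)$ are distinct, they form one of the $Q_j$.
\end{lem}

\begin{proof}
Let $\mathcal O$ be the valuation ring given by Theorem~\ref{brocker}. Two of the $x_i$ induce the same ordering on its residue field, so they agree on the units of $\mathcal O$. They differ on some $f_j$, which is therefore not a unit.

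For each of the orderings $x_i$, the elements $u$, $v$ and $f_j$ are bounded by an integer. Since $\mathcal O$ is convex, $f_j$ lies in $\mathcal O$, hence in its maximal ideal. So $f_j$ is infinitesimal for each of the four orderings.

The standard part of $(u,v)$ for $x_i$ is thus a point of $N$ on the line $\ell_j=0$. The three other affine functions do not vanish at this point, and their signs there are the signs of the corresponding elements of $K$ for $x_i$. Hence $s(x_i)\in Q_j$ for $i=1,\dots,4$.
\end{proof}

\begin{lem}\label{cobound}
Assume that $X_K$ is profinite. There are a finite marked space $Y$, a marked morphism $\pi:X_0\to Y$, and functions $\eta:Y\to\F_2$ and $\mu:\widehat G_Y\to\F_2$, such that
\begin{equation}\label{split}
\kappa(s(y),s(y'))=\eta(y)+\eta(y')+\mu(yy')\qquad\text{for all } y,y'\in Y .
\end{equation}
\end{lem}

\begin{proof}
By Corollary~\ref{sub} and Theorem~\ref{main}, there are a minimal marked space $Y$ and marked morphisms $\pi:X_0\to Y$ and $\iota:Y\to X_0$. We first define $\eta$ on each component $C$ of $Y$, in such a way that
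\begin{equation}\label{onC}
\kappa(s(y),s(y'))=\eta(y)+\eta(y')\qquad\text{for all } y,y'\in C.
\end{equation}
This is possible if $|s(C)|\le2$, because $\kappa$ is symmetric and vanishes on the diagonal. If $s_2\notin s(C)$, take $\eta=0$.

Assume now that $|s(C)|>2$ and $s_2\in s(C)$. By Theorem~\ref{structure} there is $\tau\ne1$ with $\tau C=C$. By Lemma~\ref{visible}$(ii)$, the set $\sigma=\{j\mid\tau(a_j)=-1\}$ is non-empty. The set $s(\tau y)$ is the symmetric difference of $s(y)$ and $\sigma$. Thus $\tau$ induces an involution of $s(C)$ without fixed points.

If $s(y)$ and $s(y')$ lie in different orbits of this involution, Lemma~\ref{fans} applies to the images under $\iota$ of $y,\tau y,y',\tau y'$. So the union of any two distinct orbits is one of the $Q_j$. By \eqref{key}, the orbit of $s_2$ is contained in at most one $Q_j$. Hence there are exactly two orbits, and $s(C)$ is $Q_0$ or $Q_1$. In the first case \eqref{onC} holds with $\eta$ the indicator function of $\{y\in C\mid s(y)=s_2\}$. In the second case it holds with $\eta=0$.

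If $y$ and $y'$ lie in different components, then by the definition of the components $\{y,y'\}$ is the only pair of points of $Y$ with product $yy'$. We may therefore define $\mu(yy')$ by \eqref{split} for these pairs. We put $\mu=0$ on all other characters. For two points of the same component, \eqref{split} then reduces to \eqref{onC}.
\end{proof}

\subsection{The parity obstruction}\label{parity}

From now on $k\subset\R$ is a field with only one ordering, $K$ is a real field finitely generated over $k$, and $V$ is a smooth projective integral $k$-scheme with function field $K$. Such a model exists by resolution of singularities. The set $M=V(\R)$ is a compact smooth manifold of dimension $\dim V$. It is non-empty by the Artin--Lang theorem \cite{BCR}.

A rational function on $V$, or a rational section of a line bundle, is called \emph{regular on $M$} if it is defined at every point of $M$. All such functions and sections are understood to be defined over $k$. We need the following standard form of the Weierstrass theorem (cf.\ \cite{BCR}, Chapter~12, for $k=\R$).

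\begin{lem}\label{approx}
Let $L$ be a line bundle on $V$. The rational sections of $L$ which are regular on $M$ are dense, for the $C^1$ topology, in the smooth sections of the real line bundle induced by $L$ on $M$.
\end{lem}

\begin{proof}
Let $T_i$ be the homogeneous coordinates of a projective embedding of $V$, and put $q=\sum T_i^2$. The functions $T_iT_j/q$ are regular on $M$, and they embed $M$ smoothly in a Euclidean space. By the Weierstrass theorem, the polynomials in these functions with rational coefficients are $C^1$-dense in $C^\infty(M)$.

For large $e$ the bundle $L(2e)$ is generated by finitely many global sections. Their quotients by $q^e$ are regular on $M$ and span every real fiber of $L$. By a partition of unity, every smooth section is a combination of these quotients with smooth coefficients. It remains to approximate the coefficients.
\end{proof}

Let $D$ be a prime divisor, and let $S\subset M$ be a closed one-dimensional submanifold, not necessarily connected. Suppose that $S$ meets $D(\R)$ only at smooth points of $D$, and transversally. Using the canonical section of $\mathcal O(D)$ one gets
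\begin{equation}\label{inter}
\langle\cl(D),[S]\rangle=|S\cap D(\R)|\pmod 2 .
\end{equation}

\begin{prop}\label{obstruction}
Suppose that $M$ contains a non-empty closed one-dimensional submanifold $S$ with $\langle\cl(D),[S]\rangle=0$ for every divisor $D$ on $V$. Then $X_K$ is not profinite.
\end{prop}

\begin{proof}
Choose a smooth map $M\to\R^2$ which sends one component of $S$ diffeomorphically onto the unit circle, and the other components to a point of that circle. By Lemma~\ref{approx} we can approximate it by $\Phi=(u,v)$, with $u,v\in K$ regular on $M$. Then $S$ lies in the open set
\[
\Omega=\{p\in M\mid\ |u(p)^2+v(p)^2-1|<\epsilon\},
\]
and the total winding number of $\Phi|_S$ around the origin is odd. In particular $\Phi(S)$ lies in none of the four lines, so the $f_j=\ell_j(u,v)$ are non-zero.

For each $p\in\Omega$, choose an ordering $x_p$ of $K$ centered at $p$. This means that every function which is regular and non-zero at $p$ has, for $x_p$, the sign of its value. Such an ordering exists because $V$ is smooth at $p$ (cf.\ \cite{BCR}, \S7.6). It belongs to the subspace $X_0$ of \eqref{X0}, which is thus non-empty.

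Assume that $X_K$ is profinite, and let $Y,\pi,\eta,\mu$ be as in Lemma~\ref{cobound}. For each $h\in G_Y$, choose $g_h\in K^\times$ whose sign on $X_0$ is $h\circ\pi$. Let $D_1,\dots,D_r$ be the prime divisors along which some $g_h$ or some $f_j$ has a zero or a pole, and let $E$ be their union. The singular locus of $E$ has codimension at least two in $V$. After a small isotopy of $S$ inside $\Omega$, we may assume that $S$ meets $E(\R)$ only at smooth points of $E$, and transversally. This changes neither $[S]$ nor the winding number.

For $p\in S\setminus E(\R)$ put $y(p)=\pi(x_p)$. Then
\[
h(y(p))={\rm sign}\,g_h(p)\quad\text{for all }h\in G_Y,\qquad s(y(p))=\{j\mid f_j(p)<0\}.
\]
So $y(p)$ is constant on each component of $S\setminus E(\R)$. For $z\in S\cap E(\R)$, let $y_z^-$ and $y_z^+$ be its values on the two sides of $z$. We compute in two ways the sum
\[
\Sigma=\sum_{z\in S\cap E(\R)}\kappa\bigl(s(y_z^-),s(y_z^+)\bigr)\in\F_2 .
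\]

On the two sides of $z$, the map $\Phi$ takes values in equal or adjacent sectors of $N$. By \eqref{kappa}, the point $z$ contributes to $\Sigma$ exactly when $\Phi$ crosses the segment between the sectors $s_2$ and $s_3$. This segment joins the two boundary circles of $N$. So the number of crossings has the parity of the winding number, and $\Sigma=1$.

On the other hand we may substitute \eqref{split}. The terms in $\eta$ cancel, since each arc of $S\setminus E(\R)$ has two ends. If $z\in D_i(\R)$, the character $y_z^-y_z^+$ is
\[
h\longmapsto(-1)^{{\rm ord}_{D_i}(g_h)},
\]
which depends only on $i$. By \eqref{inter} and the hypothesis, each set $S\cap D_i(\R)$ has even cardinality. So the terms in $\mu$ cancel as well, and $\Sigma=0$. This is a contradiction.
\end{proof}

\section{Function fields}\label{sec:ff}

We keep the notation of \S\ref{parity}. In this section we show that Proposition~\ref{obstruction} is the only obstruction to the local-global principle.

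\subsection{Retractions for curves}

Assume that $\dim V=1$, so that $M$ is a finite union of circles. A closed point $P$ of $V$ has a finite, possibly empty, set $P(\R)\subset M$ of real points.

The orderings of $K$ are described by the convex hull of $\Z$, which is a valuation ring containing $k$. If this ring is $K$, the ordering comes from a $k$-embedding $K\to\R$, that is, from a point of $M$ lying over the generic point of $V$. Otherwise it is the local ring of a closed point $P$. The ordering is then one of the two orderings $p^-,p^+$ given by the signs of functions on either side of a point $p\in P(\R)$.

Thus, if $F$ is a finite union of sets $P(\R)$, each ordering \emph{lies on} a unique component of $M\setminus F$. A function without zeros or poles on $M\setminus F$ has, for this ordering, the sign which it takes on that component.

We call $p\in M$ \emph{simple} if $P(\R)=\{p\}$ for some closed point $P$.

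\begin{lem}\label{signs}
$(i)$ Let $P_1,\dots,P_r$ be distinct closed points and $F=\bigcup P_i(\R)$. Let $\sigma:M\setminus F\to\{\pm1\}$ be locally constant and change sign at every point of $F$. Then some $f\in K^\times$ is regular on $M$, non-zero on $M\setminus F$, and has sign $\sigma$.

$(ii)$ If the map \eqref{cl} is surjective, the simple points are dense in $M$.
\end{lem}

\begin{proof}
$(i)$ Let $D=\sum P_i$, and let $1_D$ be the canonical section of $\mathcal O(D)$. Its zeros on $M$ are the points of $F$, and they are transversal. For a smooth metric on the real line bundle, $\sigma\,1_D/|1_D|$ therefore extends to a smooth section without zeros. By Lemma~\ref{approx}, approximate it by a section $\theta$ which is regular on $M$. Then $f=1_D/\theta$ has the required properties.

$(ii)$ Let $p\in M$. By hypothesis, some line bundle $L$ on $V$ is non-orientable on the component of $p$ and orientable on the other components. It has a smooth section whose only zero is a transversal zero at $p$. A section which is regular on $M$ and sufficiently $C^1$-close to this one has exactly one zero $p'$ on $M$, as close to $p$ as we wish. This section is defined over $k$ and is non-zero. So $p'\in P(\R)$ for a closed point $P$ at which it vanishes. It then vanishes on all of $P(\R)$, whence $P(\R)=\{p'\}$.
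\end{proof}

\begin{prop}\label{curves}
If $\dim V=1$ and the map \eqref{cl} is surjective, then $X_K$ is profinite.
\end{prop}

\begin{proof}
We check condition $(ii)$ of Theorem~\ref{main}. Let $a_1,\dots,a_n\in K^\times$. Let $P_1,\dots,P_m$ be the closed points where some $a_i$ has a zero or a pole, and put $F=\bigcup P_j(\R)$. By Lemma~\ref{signs}$(ii)$, there is a finite set $F'$ of simple points, disjoint from $F$, with two properties: each component of $M$ contains at least two points of $F'$, and each component of $M\setminus F'$ contains at most one point of $F$.

Each component $J$ of $M\setminus(F\cup F')$ is an arc with at most one end in $F$. If it has an end $p\in F$, let $x_J$ be the one of the orderings $p^\pm$ which lies on $J$. Otherwise let $x_J$ be any ordering lying on $J$. Define $r:X_K\to X_K$ by $r(x)=x_J$ when $x$ lies on $J$. This map has finite image and preserves the signs of the $a_i$.

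It remains to see that $r$ is a morphism. Let $f\in K^\times$, and let $\sigma$ be the function which on each $J$ equals the sign of $f$ for $x_J$. At a point $p\in P_j(\R)$, the function $\sigma$ changes sign exactly when ${\rm ord}_{P_j}(f)$ is odd. This condition depends only on $j$. All other sign changes occur at simple points. So the set of sign changes of $\sigma$ is a finite union of sets $P(\R)$. By Lemma~\ref{signs}$(i)$, $\sigma$ is the sign of some $f'\in K^\times$. Then ${\rm sign}(f)\circ r={\rm sign}(f')$ on $X_K$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{fields}
Let $k\subset\R$ be a field with only one ordering. Let $K$ be a real field finitely generated over $k$, with smooth projective model $V$. The following conditions are equivalent.

$(i)$ $X_K$ satisfies the local-global principle.

$(ii)$ $X_K$ is profinite.

$(iii)$ Either $\dim V=0$, or $\dim V=1$ and $\cl:\Pic(V)\to H^1(V(\R),\F_2)$ is surjective.
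\end{thm}

\begin{proof}
Conditions $(i)$ and $(ii)$ are equivalent by Theorem~\ref{main}. If $\dim V=0$, the space $X_K$ is finite. Together with Proposition~\ref{curves}, this shows that $(iii)$ implies $(ii)$.

Suppose that $\dim V=1$ and that $\cl$ is not surjective. Its image is then annihilated by a non-zero class in $H_1(M,\F_2)$. Such a class is represented by a non-empty union $S$ of components of $M$, and Proposition~\ref{obstruction} applies.

If $\dim V\geq2$, apply Proposition~\ref{obstruction} to a small circle in a chart of $M$, whose homology class is zero.
\end{proof}

\begin{cor}\label{examples}
$(i)$ Let $E$ be an elliptic curve over $\Q$. The local-global principle holds for $\Q(E)$ if and only if every component of $E(\R)$ contains a rational point.

$(ii)$ Let $F$ be a real number field. The principle holds for $F(t)$ if and only if $F$ has exactly one real embedding.

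$(iii)$ Let $C$ be a smooth projective integral curve over $\Q$, with $C(\R)$ non-empty and connected. The principle holds for $\Q(C)$ if and only if $C$ has a closed point of odd degree.
\end{cor}

\begin{proof}
We apply Theorem~\ref{fields} with $k=\Q$, and compute $\cl$ by \eqref{inter}.

$(i)$ The group $\Pic(E)$ is generated by the classes of the rational points. The image of such a class is non-zero exactly on the component which contains the point.

$(ii)$ Here $V$ is the projective line over $F$, viewed as a $\Q$-scheme. The manifold $M$ has one circle for each real embedding of $F$. The group $\Pic(V)$ is cyclic, and its generator has non-zero image on every circle.

$(iii)$ For a closed point $P$ one has $|P(\R)|\equiv\deg P\pmod 2$.
\end{proof}

\begin{example}
The elliptic curves
\[
E_1:\ y^2=x^3-x,\qquad E_2:\ y^2=x^3+4x^2+x
\]
both have two real components. The bounded component of $E_1(\R)$ contains $(0,0)$, so the principle holds for $\Q(E_1)$.

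On the bounded component of $E_2(\R)$ one has $x<0$. At a rational point with $x\ne0$, the equation shows that every $p$-adic valuation of $x$ is even. A rational point of the bounded component would thus have $x=-m^2/n^2$ with $m,n$ coprime, and $4m^2n^2-m^4-n^4$ would be a square. But this integer is congruent to $2$ or $3$ modulo $4$. So the principle fails for $\Q(E_2)$, although $E_2$ has rational points.
\end{example}

\appendix

\section{Spaces of orderings}\label{app}

We collect here the definitions and the classical results used in the paper. The general reference is \cite{M3}.

Let $X$ be a non-empty set and $G$ a group of functions $X\to\{\pm1\}$. For $a,b\in G$ put
\[
D(a,b)=\{c\in G\mid c(x)\in\{a(x),b(x)\}\ \text{for all } x\in X\}.
\]
The pair $(X,G)$ is a \emph{space of orderings} if the following axioms hold.
\begin{itemize}
\item[AX1.] $G$ contains the constant $-1$ and separates the points of $X$. Thus $X$ is identified with a subset of $\widehat G=\Hom(G,\{\pm1\})$.
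\item[AX2.] Let $\chi\in\widehat G$ satisfy $\chi(-1)=-1$, and $D(a,b)\subset\ker\chi$ for all $a,b\in\ker\chi$. Then $\chi\in X$.
\item[AX3.] If $b\in D(a_1,c)$ for some $c\in D(a_2,a_3)$, then $b\in D(d,a_3)$ for some $d\in D(a_1,a_2)$.
\end{itemize}
The orderings of a real field, with the sign functions of its non-zero elements, satisfy these axioms.

A \emph{subspace} is a non-empty set $Y=\{x\in X\mid a(x)=1\text{ for all }a\in A\}$, where $A\subset G$. With the group $G|_Y$ it is again a space of orderings. A formula \eqref{pp} \emph{holds in $Y$} if it has a solution in $G|_Y$, the parameters being restricted to $Y$. A non-empty finite subset of $X$ lies in a finite subspace, namely the intersection of $X$ with the subgroup of $\widehat G$ which it generates.

A \emph{morphism} $f:X\to Y$ is a map such that $h\circ f\in G_X$ for all $h\in G_Y$. Composition with $f$ preserves products, the constant $-1$ and the relation $c\in D(a,b)$. The map $f$ itself preserves relations $x_1x_2x_3x_4=1$ between points. If $f(X)$ lies in a subspace $Z$ of $Y$, then $f$ is also a morphism $X\to Z$.

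A space $(X,G)$ is \emph{profinite} if there is a directed inverse system of finite spaces $X_i$ and morphisms such that $X=\varprojlim X_i$, and $G$ consists of the functions pulled back from the groups $G_{X_i}$. By Theorem~\ref{main}, it makes no difference whether the transition maps are required to be surjective.

For two points $y,y'$ of a finite space $Y$, write $y\sim y'$ if $y=y'$, or if $yy'=zz'$ for some $z,z'\in Y$ with $\{z,z'\}\neq\{y,y'\}$.

\begin{thm}[Marshall \cite{M1}; \cite{M3}, Chapter 4]\label{structure}
Let $Y$ be a finite space of orderings.

$(i)$ The relation $\sim$ is an equivalence relation. Its classes, called the components of $Y$, are subspaces, and restriction gives an isomorphism $G_Y\simeq\prod_C G_C$.

$(ii)$ If a component $C$ has more than one point, there is $\tau\in\widehat G_C$ with $\tau\neq1$ and $\tau C=C$.
\end{thm}

The last statement is the case of four orderings in the trivialization theorem for fans.

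\begin{thm}[Br\"ocker \cite{Br}; see also \cite{L}]\label{brocker}
Let $x_1,\dots,x_4$ be distinct orderings of a field $K$ whose product, as a character of $K^\times$, is trivial. There is a valuation ring of $K$ which is convex for each $x_i$, and on whose residue field the $x_i$ induce at most two distinct orderings.
\end{thm}

\end{document}
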